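# A convergence analysis of the cat and mouse algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walker can compute the stationary distribution of a Markov chain by redistributing, at each step, the cash stored at its current node. The cash vector is the conditional law of the mouse, given the path of the cat, in the cat and mouse Markov chain of Litvak and Robert. The convergence time of this algorithm is estimated for every finite irreducible chain without loops. Up to universal constants it lies between $\beta$ and $\beta^2/\alpha$, where $\beta$ is an explicit transport cost and $\alpha$ is the mean time between two meetings of the cat and the mouse. Both bounds are attained. For every reversible chain its exact order is found: it is the mixing time of the walk with jump rates $\pi(x)p(x,y)$. On an infinite state space, the cat and mouse chain is shown never to be positive recurrent, and a prediction of Litvak and Robert on the range of the mouse is disproved.

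## 1. Introduction

The on-line algorithm of Abiteboul, Preda and Cobena [1] computes the stationary distribution $\pi$ of a large Markov chain by moving "cash" along its transitions. At each step one node is chosen, and its cash is shared among its neighbors in proportion to the transition probabilities. In the Markovian variant, the nodes are chosen by a random walker that follows the chain itself. Avrachenkov, Brown and Litvak [5] later allowed cash of both signs, with total zero. The cash is then the residual of the current estimate of $\pi$, and the Markovian variant becomes the Gauss–Seidel method performed along the path of the walker.

Litvak and Robert [11, 12] introduced the cat and mouse Markov chain to study this variant. They obtained its invariant measure and several scaling limits, and explicitly left aside the accuracy of the algorithm. That question is the subject of this paper. There are two difficulties: successive updates are strongly dependent, and without reversibility an update can increase the Dirichlet energy.

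### Cat and mouse Markov chain

Let $P=(p(x,y))$ be an irreducible transition matrix on a set $\mathcal S$ of $N$ states. The cat $(C_n)$ is a Markov chain with matrix $P$. The mouse $(M_n)$ makes an independent step with matrix $P$ when $M_n=C_n$, and otherwise stays where it is.

Let $Q_x$ be the identity matrix with its row $x$ replaced by $p(x,\cdot)$. The cash evolves as
$$r_{n+1}=r_nQ_{C_n}.$$
When $r_0=\delta_y$, the vector $r_n$ is denoted by $V^y_n$. It is the law of $M_n$ given $M_0=y$ and the path of the cat. Define
$$d(n)=\max_{x,y,z}\tfrac12\,\mathbb E_x\|V_n^y-V_n^z\|_1,\qquad t_{\rm cash}=\min\{n: d(n)\le 1/2\},$$
where $x$ is the initial location of the cat. The mean residual is halved every $t_{\rm cash}$ steps, and the error on $\pi$ decays at the same rate (Proposition 2).

### Earlier work

Exponential convergence is proved in [5] under sufficient conditions on the update schedule, by reading the residual as a total variation distance between two particles. Avrachenkov, Gregoris and Litvak [6] identify the algorithm with coordinate descent when $P$ is reversible, and extend the analysis to small perturbations of reversible chains. Elboim, Peres and Peretz [8] give spectral bounds when the nodes are updated by independent Poisson clocks. For coordinate descent along a Markov chain, Sun et al. [14] obtain rates that deteriorate with the mixing time of the walker. Prasolov, Foss and Shneer [9] extend the scaling limits of [12] on $\mathbb Z$.

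None of these works gives the order of $t_{\rm cash}$, or a polynomial bound on it for general nonreversible chains.

### Outline of the paper

The symbols $\lesssim$ and $\asymp$ hide universal constants, and $t_{\rm hit}$ is the maximal mean hitting time. Section 2 introduces the parameters $\alpha\le N-1$ and $\beta\ge t_{\rm hit}$.

1. *General chains.* Section 3 proves that
$$\beta\lesssim t_{\rm cash}\lesssim\beta^2/\alpha.$$
As a consequence, $O(N)$ steps suffice for PageRank with a fixed restart probability, and $O(Nt_{\rm mix}^5)$ steps suffice for every doubly stochastic chain.

2. *Reversible chains.* Section 4 proves that $t_{\rm cash}\asymp\beta\asymp t_L$, where $t_L$ is the mixing time of the continuous time walk with rates $\pi(x)p(x,y)$. The dependence between updates costs nothing: up to a universal factor, the walker is at least as fast as independent sampling from $\pi$.

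3. *Chains with bottlenecks.* A quadratic bound is poor when some transitions are very rare. Section 5 proves that, for every chain,
$$t_{\rm hit}\lesssim t_{\rm cash}\lesssim N^2t_{\rm hit}\log^2N.$$

4. *Infinite state spaces.* Section 6 removes the reversibility assumption from the null recurrence result of [12]. It also shows that, for the reflected random walk, the rescaled maximum of the mouse tends to $1$, and not to $1/2$ as predicted in [12].

For a nonreversible chain, the exact order of $t_{\rm cash}$ is not identified in general. Both ends of the range in item 1 do occur.

## 2. The cat and mouse Markov chain

In Sections 2–5, $\mathcal S$ is finite, $N\ge2$ and, as in [12], $p(x,x)=0$ for all $x$. Aperiodicity is not required. Put
$$T_y=\inf\{n\ge0:C_n=y\},\qquad H(x,y)=\mathbb E_x(T_y),\qquad\kappa(x,y)=H(x,y)+H(y,x).$$
The function $H$ satisfies the triangle inequality and
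$$\sum_zp(x,z)H(z,y)=H(x,y)-1+\frac{\mathbf 1_{\{x=y\}}}{\pi(x)}.\tag{1}$$
During a commute between $x$ and $y$, the mean number of visits to a site $u$ is $\pi(u)\kappa(x,y)$; see [3, Chapter 2].

A vector $r_0$ with zero sum is a combination of vectors $\delta_y-\delta_z$, with nonnegative coefficients adding up to $\|r_0\|_1/2$. Hence $\mathbb E_x\|r_n\|_1\le d(n)\|r_0\|_1$. By the Markov property, $d$ is submultiplicative, and so
$$d(n)\le 2^{-\lfloor n/t_{\rm cash}\rfloor}.\tag{2}$$
Note also that $\|r_n\|_1$ is nonincreasing along every path.

The successive sites of the mouse form a Markov chain with matrix $P$, independent of the cat. It will be called the *itinerary* of the mouse. Suppose that two mice share the same cat and have itineraries from $y$ and $z$, coupled in any way but jointly independent of the cat. Then
$$\tfrac12\mathbb E\|V_n^y-V_n^z\|_1\le\mathbb P(M_n\ne M'_n).\tag{3}$$

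### Two parameters

After a meeting at $x$, the mean time until the next meeting is
$$b(x)=\sum_yp(x,y)H(x,y)\in[1,t_{\rm hit}].$$
Its average $\alpha=\sum_x\pi(x)b(x)$ is the total mass of the invariant measure found in [12]. Tetali's inequality [15] states that $\alpha\le N-1$, with equality for reversible chains.

Write $\|\eta\|_b=\sum_x|\eta(x)|b(x)$, and define
$$\beta_0=\max_{y,z}\ \min\{\|\eta\|_b:\ \eta(I-P)=\delta_y-\delta_z\},\qquad \beta=\beta_0+t_{\rm hit}.$$
Thus $\beta_0$ is the least cost of cancelling two opposite units of cash, if moving one unit from $x$ costs $b(x)$. Clearly $\alpha\le\beta$. Since the left kernel of $I-P$ is spanned by $\pi$, every vector $\xi$ can be written as
$$\xi=\lambda\pi+\eta,\qquad\lambda\in\mathbb R,\qquad\|\eta\|_b\le\tfrac12\beta_0\|\xi(I-P)\|_1.\tag{4}$$

The next lemma relates this cost to elapsed time. Hitting times serve as a potential, as they do in Coppersmith, Tetali and Winkler [7].

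**Lemma 1.** *For any $r_0$, $x$ and $T\in\mathbb N$,*
$$\Big|\,\mathbb E_x\sum_{n<T}\big(|r_n(C_n)|\,b(C_n)-\|r_{n+1}\|_1\big)\Big|\le t_{\rm hit}\|r_0\|_1 .$$

*Proof.* Let $a_n=|r_n|Q_{C_n}-|r_{n+1}|\ge0$ be the cash cancelled at step $n$, and put $\Psi_n=\sum_u|r_n(u)|H(C_n,u)$. Since $r_{n+1}(C_n)=0$, relation (1) gives
$$\mathbb E(\Psi_{n+1}\mid C_0,\dots,C_n)=\Psi_n+|r_n(C_n)|b(C_n)-\|r_{n+1}\|_1-\sum_ua_n(u)H(C_n,u).$$
Now sum over $n<T$. Because $\|r_T\|_1+\sum_{n<T}\|a_n\|_1=\|r_0\|_1$, both $\Psi_0$ and $\Psi_T+\sum_{n<T}\sum_ua_n(u)H(C_n,u)$ lie in $[0,t_{\rm hit}\|r_0\|_1]$. ∎

In particular, the history $\xi_n^y=\sum_{k<n}V_k^y(C_k)\delta_{C_k}$ of the moved cash satisfies
$$\xi_n^y(I-P)=\delta_y-V_n^y,\qquad \big|\,\mathbb E\|\xi_n^y\|_b-n\,\big|\le t_{\rm hit}.\tag{5}$$

**Proposition 1 (Lower bound).** *One has $t_{\rm hit}\le4t_{\rm cash}$ and $\beta\le16t_{\rm cash}$.*

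*Proof.* Assume $t_{\rm cash}<\infty$, and start the cat at $x\neq y$. On $\{T_y>n\}$ one has $V_n^y(y)=1$. A mouse started at $x$ can be at $y$ only if its itinerary reaches $y$ within $n$ steps. Therefore $d(n)\ge1-2\mathbb P_x(T_y\le n)$. It follows that $\mathbb P_x(T_y\le t_{\rm cash})\ge1/4$ for all $x,y$, which gives the first inequality.

Next, take $r_0=\delta_y-\delta_z$. The vector $\eta=\mathbb E_x\sum_nr_n(C_n)\delta_{C_n}$ solves $\eta(I-P)=r_0$. By Lemma 1 and (2),
$$\|\eta\|_b\le2\sum_nd(n)+2t_{\rm hit}\le4t_{\rm cash}+2t_{\rm hit}.$$
The second inequality follows. ∎

### Accuracy of the algorithm

Start from $F_0\equiv1$. At time $n$, replace $F_n(C_n)$ by $\sum_zF_n(z)p(z,C_n)$. The estimate of $\pi$ is $\hat\pi_n=F_n/\|F_n\|_1$.

**Proposition 2.** *For every $x$, $\ \mathbb E_x\|\hat\pi_n-\pi\|_1\le2N\beta\,2^{-\lfloor n/t_{\rm cash}\rfloor}$.*

*Proof.* The residual $r_n=F_n(P-I)$ evolves as the cash, and $\|r_0\|_1\le2N$. By induction $F_n\ge\pi$, so $\|F_n\|_1\ge1$. Applying (4) to $F_n$ gives $\|\hat\pi_n-\pi\|_1\le\beta\|r_n\|_1$. Conclude with (2). ∎

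## 3. General Markov chains

The idea is to put two mice on the same itinerary, one behind the other. Their lag, measured in units of time, is a nonnegative martingale of initial size about $\beta$. If its variance grows at rate $\alpha$, it vanishes after about $\beta^2/\alpha$ steps.

The obstacle is that one cat drives both mice, so their fluctuations could cancel. However, the next site of the leading mouse is independent of what the other one is doing. This reduces the problem to a race between two random targets, which is the object of the first lemma.

**Lemma 2.** *Let $\mu$ be a probability on $\mathcal S$, and let $q(y,z)=\mathbb P_\mu(T_y<T_z)$. Then*
$$\sum_{y\ne z}\mu(y)\mu(z)\,q(y,z)q(z,y)\,\kappa(y,z)^2\ \ge\ \frac23\Big(\sum_{y,z}\mu(y)\mu(z)H(y,z)\Big)^2 .$$

*Proof.* Let $B$ be the support of $\mu$. One may assume that $k=|B|\ge2$. Let $P_B$ be the transition matrix of the chain watched on $B$, and set $A=\operatorname{diag}(\pi/\mu)(I-P_B)$.

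The continuous time chain on $B$ with generator $-A$ has invariant law $\mu$ and the same probabilities $q$. It also has the same commute times: a commute makes on average $\pi(u)\kappa(y,z)$ visits to $u$, and each visit now lasts $\mu(u)/\pi(u)$ on average. The sum on the right-hand side equals $\frac12\sum\mu(y)\mu(z)\kappa(y,z)$. Both sides can therefore be computed for the new chain.

Let $G=\int_0^\infty(e^{-tA}-\mathbf 1\mu)\,dt$. Then $\mu G=0$, and the mean hitting times are $\tilde H(y,z)=(G(z,z)-G(y,z))/\mu(z)$. The sum on the right-hand side is thus $\operatorname{tr}G$.

Visiting $z$ and then $y$ takes one commute longer than reaching $y$ if $y$ is hit first, and no longer otherwise. Hence
$$q(y,z)\kappa(y,z)=\tilde H(\mu,z)+\tilde H(z,y)-\tilde H(\mu,y)=\frac{G(z,z)}{\mu(z)}-\frac{G(z,y)}{\mu(y)}.$$
The last expression vanishes for $y=z$. Using $\mu G=0$, the left-hand side of the lemma equals
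$$(\operatorname{tr}G)^2+\operatorname{tr}(G^2)=2e_1^2-2e_2 .$$
Here $e_1=\operatorname{tr}G$ and $e_2$ are the first two elementary symmetric functions of the reciprocals of the nonzero eigenvalues of $A$. If $k=2$, then $e_2=0$ and the proof is complete.

For $k\ge3$, use the following theorem of Holtz [10]. *If $\binom kjc_j$ is the $j$th elementary symmetric function of the eigenvalues of a $k\times k$ M-matrix, singular or not, then $c_j^2\ge c_{j-1}c_{j+1}$ for $1\le j<k$.*

The matrix $A$ is an M-matrix, since its off-diagonal entries are nonpositive and its rows sum to zero. Take $j=k-2$ and divide by the square of the product of the nonzero eigenvalues. This gives
$$e_2\le\frac{k\binom k3}{\binom k2^2}\,e_1^2\le\frac23e_1^2,$$
and the lemma follows. ∎

The second lemma is a shift-coupling [4], built from the local stopping rules of Lovász and Winkler [13].

**Lemma 3.** *For any $y,z$, itineraries $(X_k)$ from $y$ and $(X'_k)$ from $z$ can be coupled as follows. They consist of initial segments of lengths $\sigma$ and $\sigma'$, which end at the same site $Y_0$, followed by a common path $(Y_l)$. Given the initial segments, $(Y_l)$ is a Markov chain with matrix $P$. Moreover, the sums*
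$$\Lambda=\sum_{k<\sigma}H(X_k,X_{k+1}),\qquad\Lambda'=\sum_{k<\sigma'}H(X'_k,X'_{k+1})$$
*satisfy $\mathbb E(\Lambda+\Lambda')\le\beta_0$.*

*Proof.* Choose $\eta$ with $\eta(I-P)=\delta_y-\delta_z$ and $\|\eta\|_b\le\beta_0$. Set
$$\mu=\delta_y-\eta^+(I-P)=\delta_z-\eta^-(I-P).$$
At each site one of $\eta^\pm$ vanishes, and the corresponding expression is nonnegative there. So $\mu$ is a probability.

Run the chain from $y$. At each visit to $x$, continue with probability $\eta^+(x)/(\eta^+(x)+\mu(x))$, with $0/0=0$, and otherwise stop. The mean numbers of visits form the minimal nonnegative solution of a linear system that is also solved by $\eta^++\mu$. Hence there are on average at most $\eta^+(x)$ departures from $x$, and the chain stops almost surely. The law of its final site is at most $\mu$, and so equals $\mu$. Each departure from $x$ contributes $b(x)$ on average to $\Lambda$.

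Do the same with $z$ and $\eta^-$, couple the two final sites to be equal, and append a common continuation. ∎

**Theorem 1 (Convergence time of a general chain).** *There is a universal constant $K$ such that*
$$\frac{\beta}{16}\le t_{\rm cash}\le K\,\frac{\beta^2}{\alpha}.$$

*Proof.* The lower bound is Proposition 1. Fix the initial sites $y,z$ of the mice and the initial site of the cat.

*The case $\alpha<3/2$.* Here each mouse is usually with the cat. For $n\ge\beta$, relations (4) and (5) give
$$\mathbb E\|\xi_n^y\|_1\ge\frac{n-\beta}{\alpha}-\beta\ge\frac{2n}3-2\beta.$$
For $k<n$,
$$1-\tfrac12\|V_n^y-V_n^z\|_1\ge 1-\tfrac12\|V_k^y-V_k^z\|_1\ge V_k^y(C_k)+V_k^z(C_k)-1.$$
Averaging over $k<n$ yields $1-d(n)\ge1/3-4\beta/n$. Thus $d(\lceil48\beta\rceil)\le3/4$, and $t_{\rm cash}\lesssim\beta\le\beta^2/\alpha$.

From now on, $\alpha\ge3/2$ and the mice follow the itineraries of Lemma 3.

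*The lag martingale.* For a mouse that has made $k_n$ jumps by time $n$, define
$$U_n=\sum_{k<k_n}H(X_k,X_{k+1})-H(C_n,M_n)-n.$$
Then $U_{n+1}-U_n=H(C_n,M_{n+1})-1-H(C_{n+1},M_{n+1})$, and $M_{n+1}\ne C_n$. By (1), given the itineraries, $(U_n)$ is a martingale with increments bounded by $t_{\rm hit}$.

Put $h_n=H(C_n,M_n)$. The conditional variance of an increment is
$$\mathbb E(h_{n+1}^2\mid\cdot)-\big(H(C_n,M_{n+1})-1\big)^2\le \mathbb E(h_{n+1}^2\mid\cdot)-h_n^2+2t_{\rm hit}.$$
Summing, for stopping times $\tau\le\tau'$,
$$\mathbb E(\tau'-\tau\mid\cdot)\le t_{\rm hit}\quad\Longrightarrow\quad\mathbb E\big((U_{\tau'}-U_\tau)^2\mid\cdot\big)\le3t_{\rm hit}^2,\tag{6}$$
where the conditioning is on the itineraries and the cat up to time $\tau$.

Let $n_0$ be the first time at which both mice have reached the common path. Then $\mathbb E(n_0)\le2t_{\rm hit}+\mathbb E(\Lambda+\Lambda')\le2\beta$. For $n\ge n_0$, the *follower* is at $Y_{i_n}$ and the *leader* is at $Y_{j_n}$, with $i_n\le j_n$. The follower cannot pass the leader, and once the two indices are equal they remain equal. The lag is
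$$Z_n=H(C_n,Y_{i_n})+\sum_{l=i_n}^{j_n-1}H(Y_l,Y_{l+1})-H(C_n,Y_{j_n}).$$
It is nonnegative by the triangle inequality. Its increments are those of the leader's $U$ minus those of the follower's $U$.

Let $\mathcal G_n$ be generated by $C_0,\dots,C_n$, the initial segments, and $Y_0,\dots,Y_{j_n}$. The process $(Z_n)_{n\ge n_0}$ is adapted to this filtration, hence is a martingale for it. Given $\mathcal G_n$, the future of the cat and the path $Y$ beyond $j_n$ are independent Markov chains.

The variable $R=U_{n_0}+n_0-\Lambda+t_{\rm hit}$ is nonnegative, and its mean is at most $3\beta$ by optional stopping. The same holds for the corresponding variable $R'$ of the other mouse. Since $Z_{n_0}=|R-R'|$, one gets $\mathbb E(Z_{n_0})\le6\beta$.

Fix an integer $\ell$. Let $\theta$ be the first $n\ge n_0$ at which one of the following holds:

- (i) $i_{n+1}=j_{n+1}$;
- (ii) $Z_n\ge48\beta$;
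- (iii) $n=n_0+\ell$.

All three events belong to $\mathcal G_n$. If $\theta>n_0$, then $Z_\theta\le50\beta$. Therefore
$$\mathbb E(Z_\theta-Z_{n_0})^2\le50\beta\,\mathbb E(Z_{n_0})\le300\beta^2.\tag{7}$$

*Fluctuations of the lag.* Let $s_0<s_1<\cdots$ be the times, from $n_0$ on, at which the cat meets the leader. Let $x_k$ be the site of the meeting at $s_k$, and let $J$ be the number of $k$ with $s_k<\theta$. Put $m=b-1$. It will be shown that
$$\mathbb E\sum_{k<J}m(x_k)^2\le1872\,\beta^2.\tag{8}$$

Condition on $\mathcal G_{s_k}$, on the event $\{s_k<\theta\}$, and take $s_k$ as the origin of time. The cat and the leader are at $x=Y_j$, and the follower has an index $i<j$. The sites $C_1$ and $v=Y_{j+1}$ are independent with law $\mu=p(x,\cdot)$. The next meeting with the leader occurs at $T_v$.

For $u\ne x$, the process
$$D_n^u=H(x,u)-H(C_n,u)-n$$
is a martingale up to $T_u$. Up to $T_v$, the increments of the leader's $U$ are those of $D^v$.

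Let $\varrho$ be the time at which the follower, having reached index $j$, meets the cat. Let $W_n$ be the increment of the follower's $U$ over $[0,n\wedge\varrho]$. The martingale $W$ is determined by the cat and $Y_i,\dots,Y_j$, so *it does not depend on $v$*.

If $\varrho<T_v$, then (i) holds at time $\varrho$. Consequently $Z_n-Z_0=D^v_n-W_n$ for $n\le\theta\wedge T_v$. Apply (6) to both martingales between $\theta$ and $T_v$. By orthogonality of martingale increments,
$$w:=\mathbb E(D^v_{T_v}-W_{T_v})^2\le\mathbb E(Z_{\theta\wedge T_v}-Z_0)^2+12t_{\rm hit}^2\,\mathbb P(\theta<T_v).\tag{9}$$

Now let $v'$ be an independent copy of $v$, and let $T=T_v\wedge T_{v'}$. Optional stopping gives $\mathbb E(D_T^v-W_T)^2\le w$. Since $W$ depends on neither $v$ nor $v'$, the same bound holds for $v'$. Hence
$$\mathbb E(D_T^v-D_T^{v'})^2\le4w.$$
Given $v\ne v'$, the variable $D_T^v-D_T^{v'}$ is centered. It takes two values at distance $\kappa(v,v')$, with probabilities $q(v,v')$ and $q(v',v)$. Its second moment is therefore $q(v,v')q(v',v)\kappa(v,v')^2$. By (1), $m(x)=\sum_{u,u'}\mu(u)\mu(u')H(u,u')$. Lemma 2 then gives
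$$w\ge m(x)^2/6.$$

Sum (9) over $k$. The event $\{s_k<\theta<s_{k+1}\}$ occurs for at most one $k$, and the increments of $Z$ are orthogonal. Together with (7), this proves (8).

*From fluctuations to time.* The sequence $(x_k)$ is a Markov chain with matrix $P$ for the filtration $(\mathcal G_{s_k})$, and $J$ is a bounded stopping time. Let $\xi$ be the mean occupation measure of $x_0,\dots,x_{J-1}$. Then $\xi(I-P)$ is the difference of the laws of $x_0$ and $x_J$. By (4), $\xi=\lambda\pi+\eta$ with $\|\eta\|_b\le\beta$.

Let $\mathcal S'=\{m\ge\alpha/6\}$. Since $\sum\pi m=\alpha-1\ge\alpha/3$, one has $\sum_{\mathcal S'}\pi m\ge\alpha/6$. Hence
$$\frac{\lambda\alpha}6\le\sum_{\mathcal S'}\xi m+\beta\le\frac6\alpha\sum\xi m^2+\beta,$$
which is trivially true if $\lambda<0$. By (8), $\lambda\alpha\lesssim\beta^2/\alpha$. Since $\theta\le s_J$,
$$\mathbb E(\theta-n_0)\le t_{\rm hit}+\|\xi\|_b\le t_{\rm hit}+\lambda\alpha+\beta\le K_0\beta^2/\alpha,$$
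where $K_0$ is universal and does not depend on $\ell$.

Take $\ell=\lceil8K_0\beta^2/\alpha\rceil$. By Markov's inequality, each of (ii) and (iii) holds at $\theta$ with probability at most $1/8$, and $\mathbb P(n_0>8\beta)\le1/4$. So with probability at least $1/2$, the mice are together from time $8\beta+\ell+1$ on. Relation (3) completes the proof. ∎

### Examples

Let $t_{\rm mix}$ be the first $k$ such that $\|P^k(y,\cdot)-P^k(z,\cdot)\|_1\le1$ for all $y,z$.

**Corollary 1.** *For an aperiodic chain, $t_{\rm cash}\lesssim(t_{\rm mix}t_{\rm hit})^2/\alpha$. In particular:*

*(a) if $p(x,y)\ge\varepsilon/N$ for all $x\ne y$, then $N/8\le t_{\rm cash}\lesssim N/\varepsilon^5$;*

*(b) if $\pi$ is uniform, then $t_{\rm cash}\lesssim Nt_{\rm mix}^5$.*

*Proof.* Aperiodicity forces $N\ge3$. The vector $\eta=\sum_k(\delta_y-\delta_z)P^k$ has $\|\eta\|_1\le4t_{\rm mix}$. Hence $\beta\le(4t_{\rm mix}+1)t_{\rm hit}$, and the first claim follows.

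(a) Here $t_{\rm hit}\le N/\varepsilon$ and $t_{\rm mix}\lesssim1/\varepsilon$. The cat visits at most one new site per step, so $\sum_yH(x,y)\ge N(N-1)/2$. This gives $\alpha\ge\varepsilon(N-1)/2$ and $t_{\rm hit}\ge N/2$.

(b) Here $H(x,y)=N\sum_k(P^k(y,y)-P^k(x,y))\le2Nt_{\rm mix}$. For $k=t_{\rm mix}$, the measure $P^k(x,\cdot)\wedge\pi$ has mass at least $1/2$ and atoms at most $1/N$. Therefore
$$\sum_yP^k(x,y)H(x,y)\ge\sum_{j\ge1}(1/2-j/N)^+\gtrsim N.$$
By the triangle inequality, the $\pi$-average of the left-hand side is at most $k\alpha$. Thus $\alpha\gtrsim N/t_{\rm mix}$. ∎

**Remark (the upper bound is attained).** On $\mathbb Z/N\mathbb Z$, let $p(x,x+1)=2/3$ and $p(x,x-1)=1/3$. Then $t_{\rm hit}\le3N$ and $H(x,x-1)\ge(N-1)/2$, so $b\equiv\alpha\asymp N$. Taking for $\eta$ the occupation measure of the walk from $y$ until it hits $z$ gives $\beta\lesssim N^2$.

After the first meeting, the jumps of the mouse and the delays that follow them form i.i.d. pairs. The delays have mean $\alpha$ and second moment $O(N^2)$. By Kolmogorov's inequality, the displacement of the mouse at time $n$, lifted to $\mathbb Z$, is $n/(3\alpha)+O(\sqrt{n/N}+1)$ in probability. For $n=\varepsilon N^3$, with $\varepsilon$ small and $N$ large, two mice started at opposite points therefore have almost disjoint laws. Hence $t_{\rm cash}\asymp N^3\asymp\beta^2/\alpha$.

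## 4. Reversible chains

In this section $P$ is reversible, so that $L=\operatorname{diag}(\pi)(I-P)$ is symmetric. The matrix $-L$ generates the continuous time walk with rates $\pi(x)p(x,y)$, whose invariant law is uniform. Let $t_L$ be its total variation mixing time, and let $L^+$ be the pseudo-inverse of $L$. Put
$$\gamma=\max_{y,z}\|(\delta_y-\delta_z)L^+\|_1,\qquad\mathcal E(f)=\langle fL,f\rangle.$$

A theorem of Aldous [2], valid for all finite reversible chains in continuous time, states that $\gamma\asymp t_L$; see also [3, Theorem 4.6]. For $f=(\delta_y-\delta_z)L^+$ one has $f(y)-f(z)=\kappa(y,z)$. Hence $t_{\rm hit}\le\gamma$.

If $r_0=f_0L$, then $r_n=f_nL$, where $f_{n+1}$ is obtained from $f_n$ by subtracting $r_n(C_n)/\pi(C_n)$ at the site $C_n$. As in [6], this is coordinate descent:
$$\mathcal E(f_n)-\mathcal E(f_{n+1})=r_n(C_n)^2/\pi(C_n).\tag{10}$$
The energy of $(\delta_y-\delta_z)L^+$ is too large for (10) to give the right order directly. It will be shown that the cash soon sits on sites where $|f_n|$ is small. The potential can then be truncated, as in the $L^1$ theory of elliptic equations.

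**Lemma 4.** *For every $f$,*
$$\|\pi f\|_b\le\|f\|_1+t_{\rm hit}\|fL\|_1,\qquad\|f\|_1\le2\|\pi f\|_b+t_{\rm hit}\|fL\|_1.$$

*Proof.* Let $\varphi(y)=\sum_x\pi(x)H(x,y)$. Reversibility gives $H(x,y)-H(y,x)=\varphi(y)-\varphi(x)$; see [7]. By (1), $b=1/\pi-1+(P-I)\varphi$. Therefore
$$\|\pi f\|_b=\|f\|_1-\|\pi f\|_1-\langle|f|L,\varphi\rangle.$$
The vector $|f|L$ has zero sum, and $|f|L\le|fL|$ coordinatewise (Kato's inequality). Since $0\le\varphi\le t_{\rm hit}$, the last term is at most $t_{\rm hit}\|fL\|_1$ in absolute value. Finally, $\|\pi f\|_1\le\|\pi f\|_b$. ∎

**Lemma 5.** *If $r_0=f_0L$ and $T\ge t_{\rm hit}$, then*
$$\mathbb E_x\|r_T\|_1\le\frac{3t_{\rm hit}\|r_0\|_1}{T}+\sqrt{\frac{2N\mathcal E(f_0)}T}.$$

*Proof.* Let $g=\sum_{n<T}|r_n(C_n)|\,\pi(C_n)^{-1}\delta_{C_n}$. In the notation of Lemma 1, $gL=|r_0|-|r_T|-\sum_{n<T}a_n$, so $\|gL\|_1\le2\|r_0\|_1$. Lemmas 1 and 4 give
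$$T\,\mathbb E\|r_T\|_1\le\mathbb E\|g\|_1+3t_{\rm hit}\|r_0\|_1.$$
By (1), the mean number of visits to $u$ before $T$ is at most $\pi(u)(T+t_{\rm hit})$. Thus $\mathbb E\sum_{n<T}1/\pi(C_n)\le2NT$. The Cauchy–Schwarz inequality and (10) give $\mathbb E\|g\|_1\le\sqrt{2NT\mathcal E(f_0)}$. ∎

**Lemma 6.** *Let $r_0=\delta_y-\delta_z$ and $f_0=r_0L^+$. For $h>0$, put $B_n=\{u:|f_n(u)|>h\}$. Then, for every integer $T\ge\gamma$,*
$$\frac1T\sum_{n=1}^T\mathbb E_x\sum_{u\in B_n}|r_n(u)|\le\frac{11\gamma}T+\frac{96T}{Nh}.$$

*Proof.* Let $g_n^y=\xi_n^y/\pi$, which is nondecreasing in $n$. Then $f_n=f_0-g_n^y+g_n^z$. Write $g_n^y=\lambda_n^y+\bar g_n^y$, where $\lambda_n^y=\|g^y_n\|_1/N$ is the mean value.

By (5), $\bar g_n^y=(\delta_y-V_n^y)L^+$, so that $\|\bar g_n^y\|_1\le\gamma$. By (5) and Lemma 4, $\mathbb E(\lambda_T^y)\le6T/N$.

Let $\theta$ be the minimum of $T$ and the first $n$ with $\max(\lambda_{n+1}^y,\lambda^z_{n+1})>h/4$. It is a stopping time for the cat, and $\mathbb P(\theta<T)\le48T/(Nh)$. For $n\le\theta$ one has $|f_n|\le|f_0|+g_\theta^y+g^z_\theta$. Hence
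$$B_n\subset B:=\big\{|f_0|+|\bar g_\theta^y|+|\bar g_\theta^z|>h/2\big\},\qquad|B|\le6\gamma/h.$$

Put $\Psi_n=\sum_{u\in B_n}V_n^y(u)H(C_n,u)$. The sets $B_n$ and $B_{n+1}$ can differ only at $C_n$, where $V_{n+1}^y$ vanishes. By (1), the conditional mean increment of $\Psi_n$ is therefore
$$-V_{n+1}^y(B_{n+1})+V_n^y(C_n)\sum_{u\in B_n}p(C_n,u)H(C_n,u).$$
Sum up to $\theta$, and then use $B_n\subset B$:
$$\mathbb E\sum_{n=1}^{\theta}V_n^y(B_n)\le t_{\rm hit}+\mathbb E\sum_v\xi_\theta^y(v)\sum_{u\in B}p(v,u)H(v,u).$$

Now $\xi_\theta^y=\lambda_\theta^y\pi+\pi\bar g_\theta^y$. Moreover $\sum_v\pi(v)p(v,u)H(v,u)=1-\pi(u)$, by reversibility and (1); this is Proposition 1 of [12]. With Lemma 4, the last double sum is at most
$$\lambda_\theta^y|B|+\|\pi\bar g_\theta^y\|_b\le\tfrac32\gamma+3\gamma.$$
So each of the two mice contributes at most $11\gamma/2$ up to time $\theta$. Since $|r_n|\le V_n^y+V_n^z$, the times after $\theta$ add at most $2T\,\mathbb P(\theta<T)$ in total. ∎

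**Theorem 2 (Convergence time of a reversible chain).** *If $P$ is reversible, then*
$$t_{\rm cash}\asymp\beta\asymp t_L.$$

*Proof.* Let $\eta(I-P)=\delta_y-\delta_z$ with $\|\eta\|_b\le\beta_0$. Then $f=\eta/\pi$ solves $fL=\delta_y-\delta_z$, and $\|f\|_1\le2\beta$ by Lemma 4. Subtracting the mean of $f$ at most doubles its norm. Hence $\gamma\le4\beta\le64\,t_{\rm cash}$, and it remains to prove that $t_{\rm cash}\lesssim\gamma$.

Let $r_0=\delta_y-\delta_z$, $k=250$, $T=\lceil k\gamma\rceil$ and $h=kT/N$. By Lemma 6, there is a deterministic $n\le T$ such that
$$\mathbb E\sum_{u\in B_n}|r_n(u)|\le107/k.$$
Let $\bar f$ be $f_n$ truncated to $[-h,h]$, and write $r_n=\bar fL+r'$, where
$$r'=(f_n-h)^+L-(-f_n-h)^+L.$$

The vector $(f_n-h)^+L$ has zero sum. It is at most $r_n$ on $\{f_n>h\}$ and is nonpositive elsewhere. The other term behaves symmetrically. Thus
$$\|r'\|_1\le2\sum_{u\in B_n}|r_n(u)|,\qquad\text{and so}\qquad\|\bar fL\|_1\le6.$$
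Truncation is nondecreasing and $1$-Lipschitz, so
$$\mathcal E(\bar f)\le\langle f_nL,\bar f\rangle\le2h.$$

From time $n$ on, the two parts of the cash evolve linearly, and the norm of $r'$ cannot increase. Apply Lemma 5 to $\bar fL$ over $k^3T$ steps:
$$\mathbb E\|r_{n+k^3T}\|_1\le\frac{214}k+\frac{18}{k^4}+\frac2k\le1.$$
Hence $t_{\rm cash}\le(k^3+1)T\lesssim\gamma$. ∎

**Corollary 2.** *For the simple random walk on a connected graph with edge set $E$, the time $t_{\rm cash}$ is of the order of $|E|$ times the mixing time of the walk that crosses each edge at rate $1$.*

Indeed, $L$ is then the graph Laplacian divided by $2|E|$. For example, $t_{\rm cash}$ is of order $n^{d+2}$ on the torus $(\mathbb Z/n\mathbb Z)^d$ with $d$ fixed, and of order $N\log N$ on bounded degree expanders.

**Remark.** Suppose that the updated nodes are drawn independently from $\pi$, and let $t'$ be the corresponding convergence time. The mean cash is then $r_0(I-L)^n$, and summing over $n$ gives $\gamma\le4t'$. Thus $t_{\rm cash}\lesssim t'$, even on a cycle, where the walker mostly revisits nodes that it has just updated.

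## 5. A bound in terms of the hitting time

Reversibility is no longer assumed. Let $(C_k^*)$ be the reversed chain, with matrix $p^*(x,y)=\pi(y)p(y,x)/\pi(x)$. For a function $f_0$, define $f_{k+1}=Q_{C_k^*}f_k$. The oscillation $\operatorname{osc}f_k=\max f_k-\min f_k$ is nonincreasing. Under stationarity, $f_n$ has the law of $Q_{C_0}\cdots Q_{C_{n-1}}f_0$.

The Dirichlet energy of $f_k$ can increase, but a part of it can still be controlled. Call a pair $(u,v)$ of distinct sites *fresh* at time $k$ if the most recent visit of $C^*$ to $\{u,v\}$ before time $k$ exists and was at $u$. Put
$$\mathcal D_k=\sum_{(u,v)\text{ fresh}}\pi(u)p(u,v)\big(f_k(u)-f_k(v)\big)^2.$$

**Lemma 7.** *For any initial site of $C^*$, $\ \mathbb E\sum_k\mathcal D_k\le\alpha(\operatorname{osc}f_0)^2/4$.*

*Proof.* By Theorem 1 of [12] and the discussion following it, the cat and mouse chain has an invariant measure $\nu$ with $\nu(x,x)=\pi(x)$ and first marginal $\alpha\pi$. Aperiodicity plays no role in that computation. Set $w_x=\nu(x,\cdot)/\pi(x)$. Invariance reads
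$$w_{x'}=\sum_xp^*(x',x)\,w_xQ_x.$$

Let $\sigma_x^2(f)=P(f^2)(x)-(Pf(x))^2$. Then $Q_x(f^2)-(Q_xf)^2=\sigma_x^2(f)\mathbf 1_{\{x\}}$, and $w_x(x)=1$. Hence the nonnegative process $\Phi_k=w_{C_k^*}Q_{C_k^*}(f_k^2)$ has conditional mean increment $-\sigma^2_{C_k^*}(f_k)$. After centering $f_0$ at the middle of its range, this gives
$$\mathbb E\sum_k\sigma^2_{C_k^*}(f_k)\le\Phi_0\le\alpha(\operatorname{osc}f_0)^2/4.$$

If $C_j^*=u$, the pair $(u,v)$ is fresh from time $j+1$ up to and including the next visit to $\{u,v\}$. This period has mean length at most $1/\pi(u)$. Throughout it, $f_k(u)-f_k(v)=Pf_j(u)-f_j(v)$. Summing over $v$, the visit at time $j$ contributes on average at most $\sigma_u^2(f_j)$ to $\sum_k\mathcal D_k$. ∎

Read backwards in time, the fresh pairs follow the order of first visits of the cat, which is the order used in the Aldous–Broder spanning tree algorithm. The next lemma shows that these pairs form a well connected network.

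**Lemma 8.** *For $v\ne C_0$, let $c(v)=\sum_{u:T_u<T_v}\pi(u)p(u,v)$, and let $R=\sum_{v\ne C_0}1/c(v)$. For each $\varepsilon\in(0,1)$ there is a constant $K_\varepsilon$ such that*
$$\mathbb P_x(R>K_\varepsilon Nt_{\rm hit}\log N)\le\varepsilon\quad\text{for all }x.$$

*Proof.* Starting from $u$, the cat first enters $v$ through the edge $(u,v)$ with probability $\pi(u)\kappa(u,v)p(u,v)\le2t_{\rm hit}\pi(u)p(u,v)$.

Fix $s>0$. Say that $u$ is *early* if $T_u<T_v$ and the sites $u'$ visited up to time $T_u$ satisfy $\sum\pi(u')p(u',v)\le s$. This is decided at time $T_u$. The sum of $\pi(u)p(u,v)$ over the early sites is at most $s$. If $c(v)\le s$, then $v$ is entered from an early site. The strong Markov property therefore gives
$$\mathbb P(c(v)\le s)\le2t_{\rm hit}s.$$

Take $s_0=\varepsilon/(4Nt_{\rm hit})$. With probability at least $1-\varepsilon/2$, all the $c(v)$ exceed $s_0$. Also $\mathbb E\big(1/\max(c(v),s_0)\big)\le2t_{\rm hit}(1+\log(2N/\varepsilon))$. Conclude with Markov's inequality. ∎

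**Theorem 3 (Comparison with the hitting time).** *For every chain,*
$$t_{\rm hit}/4\le t_{\rm cash}\lesssim\alpha Nt_{\rm hit}\log^2N\le N^2t_{\rm hit}\log^2N.$$

*Proof.* Suppose that $C^*$ has visited every site before time $k$. Order the sites by their first appearance in $C^*_{k-1},C^*_{k-2},\dots$, and define $c(v)$ and $R_k$ from this order as in Lemma 8. A pair $(u,v)$ is fresh exactly when $u$ precedes $v$.

Add the sites one at a time in this order. Adding $v$ increases the oscillation of $f_k$ by at most $(\mathcal D_k(v)/c(v))^{1/2}$, where $\mathcal D_k(v)$ is the part of $\mathcal D_k$ due to the pairs ending at $v$. By the Cauchy–Schwarz inequality,
$$(\operatorname{osc}f_k)^2\le R_k\mathcal D_k.\tag{11}$$

Let $\bar R=KNt_{\rm hit}\log N$ and $\ell=\lceil16\alpha\bar R\rceil$, with $K$ a large universal constant. Call $k$ *good* if $C^*_{k-\ell},\dots,C^*_{k-1}$ cover $\mathcal S$ and $R_k\le\bar R$. If $C^*$ is stationary, this block read backwards is a path of the cat. The mean cover time is $O(t_{\rm hit}\log N)$. Hence, by Lemma 8, each $k\ge\ell$ is good with probability at least $31/32$.

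For an arbitrary initial site, let $\tau$ be the time at which $C^*$ hits an independent site of law $\pi$. The chain shifted by $\tau$ is stationary. Moreover $\mathbb E(\tau)\le2t_{\rm hit}$, because time reversal preserves commute times. So with probability at least $7/8$, one has $\tau\le\ell$ and at least half of the times in $(\tau+\ell,\tau+2\ell]$ are good. On this event, (11) gives $(\operatorname{osc}f_{3\ell})^2\le(2\bar R/\ell)\sum_k\mathcal D_k$. By Lemma 7,
$$\mathbb E(\operatorname{osc}f_{3\ell})^2\le\Big(\frac18+\frac{\alpha\bar R}{2\ell}\Big)(\operatorname{osc}f_0)^2\le\frac14(\operatorname{osc}f_0)^2.$$

Iterate this bound $j=\lceil\log_2N\rceil+1$ times, and sum over the indicator functions $f_0=\mathbf 1_{\{u\}}$. For a stationary cat, this gives
$$\mathbb E_\pi\max_{y,z}\tfrac12\|V_{3\ell j}^y-V_{3\ell j}^z\|_1\le1/4.$$
From any initial site, the cat hits an independent site of law $\pi$ within $4t_{\rm hit}$ steps with probability at least $3/4$. Hence $t_{\rm cash}\le3\ell j+\lceil4t_{\rm hit}\rceil$. The lower bound is Proposition 1. ∎

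For the biased walk on the cycle in Section 3, $t_{\rm cash}\asymp N^2t_{\rm hit}$. The factor $N^2$ is therefore necessary.

## 6. Infinite state spaces

Itineraries also give short answers to two questions that remain open in [12]. Loops are allowed in this section.

### Null recurrence

Null recurrence of $(C_n,M_n)$ is proved in [12] for positive recurrent reversible chains. Reversibility is not needed.

**Proposition 3.** *If $\mathcal S$ is countably infinite and $P$ is irreducible and recurrent, then the cat and mouse Markov chain is null recurrent.*

*Proof.* The meeting sites form a Markov chain with matrix $P$, so each state $(o,o)$ is recurrent. Start from $(o,o)$ and label the sites by $\mathbb N$. Let $A$ be the largest label in the first excursion from $o$ of the itinerary. Let $A_1,A_2,\dots$ be the largest labels in the successive excursions of the cat. These variables are i.i.d., finite and unbounded.

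Before the chain returns to $(o,o)$, the cat must visit every site of the first excursion of the mouse. The return time is thus at least $J=\min\{j:A_j\ge A\}$, and
$$\mathbb E(J)=\sum_a\frac{\mathbb P(A=a)}{\mathbb P(A\ge a)}.$$
Every term of this series is smaller than $1$, and $\prod_a\big(1-\mathbb P(A=a)/\mathbb P(A\ge a)\big)=0$. Hence the series diverges. ∎

### The reflected random walk

On $\mathbb N$, let the walk move from $x$ to $x+1$ with probability $p<1/2$, and to $\max(x-1,0)$ otherwise. Put $\rho=p/(1-p)$. Proposition 5 of [12] gives the lower bound $1/2$ for the supremum below, and the discussion preceding it predicts that $1/2$ is the limit. That heuristic charges every step of the mouse the time needed at the top level. In fact almost all steps are made near the origin.

**Proposition 4.** *If $C_0=M_0=0$ and $0\le s<t$, then, in probability,*
$$\lim_{n\to\infty}\ \sup_{s\le u\le t}\frac{M_{\lfloor u\rho^{-n}\rfloor}}n=1.$$

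*Proof.* The constants below depend on $\rho$. By monotonicity, each $C_k$ is stochastically dominated by the geometric law $\pi$. Since $M_k\le1+\max_{j\le k}C_j$, a union bound shows that the supremum is at most $1+\varepsilon$ with probability tending to $1$, for every $\varepsilon>0$.

For the lower bound, let $\ell=\lfloor\delta n\rfloor$ with $\delta<1$. Suppose that the mouse is below $\ell$ at time $\lceil s\rho^{-n}\rceil$, since otherwise there is nothing to prove. One has $H(x,y)=O(\rho^{-y})$ for $x<y$, and $H(x,y)=O(x)$ for $x>y$. The location of the cat has a bounded mean, so the next meeting occurs after a mean time $O(\rho^{-\ell})$.

Before reaching $\ell$, the itinerary visits each $x<\ell$ on average at most $\pi(x)\kappa(x,\ell)=O(\rho^{x-\ell})$ times. Each of these visits is followed by a mean delay $O(\rho^{-x})$. The mouse therefore reaches $\ell$ after a mean time $O(\ell\rho^{-\ell})=o(\rho^{-n})$. Markov's inequality completes the proof. ∎
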